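# Sharp coefficient transfer for infinite forward recursive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendkowski, Bodini and Dovgal proved that an infinite forward recursive system of generating functions inherits the coefficient asymptotics of its limiting system when its equations converge exponentially fast. They conjectured that this hypothesis is essential. We show that it is not, and we find the exact condition. Let $\varepsilon_m$ be the deficit of the $m$th equation. The law $\rho^{-n}n^{-3/2}$ is inherited if and only if $\sum m\varepsilon_m<\infty$, and it extends to a $(q+1)$-term expansion if and only if $\sum m^{2q+1}\varepsilon_m<\infty$. The first condition also gives analytic continuation and Gaussian limit laws. For increasing systems we determine the logarithmic asymptotics of the coefficients at every rate of convergence. It includes continuously varying exponents and stretched exponentials.

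## 1. Introduction

Closed λ-terms in the de Bruijn notation are specified by an infinite grammar, with one rule for each number of enclosing abstractions. Gittenberger and Gołębiewski [9] found the order $\rho^{-n}n^{-3/2}$ of their counting sequence. Bodini, Gittenberger and Gołębiewski [4] then gave an asymptotic equivalent. The grammar lies outside the other available theories of infinite systems. Drmota, Gittenberger and Morgenbesser [6] need strong connectivity and a compactness condition, while Banderier and Drmota [2] treat linear systems whose equations eventually stabilise.

Bendkowski, Bodini and Dovgal [3] isolated the underlying schema, in which the $m$th equation involves only the unknowns $L_m$ and $L_{m+1}$ and is dominated by an irreducible limiting equation. Their main result [3, Theorem 5.9] transfers asymptotic expansions from the limiting system to each $L_m$, provided that the equations converge exponentially fast. It does not give continuation beyond the disc of convergence. They conjectured that exponential convergence is essential [3, Remark 2.10 and Section 7]. To our knowledge, the hypothesis has not been weakened since.

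We measure the distance from the $m$th equation to its limit by a single number $\varepsilon_m$, and we determine exactly which rates allow the transfer. Some rate is indeed needed, but it is far from exponential. Table 1 summarises the results.

| Deficits | Behaviour of $\rho^n[z^n]L_m$ for large fixed $m$ | Result |
|---|---|---|
| $\sum m^{2q+1}\varepsilon_m<\infty$ | $n^{-3/2}(a_0+\dots+a_qn^{-q}+o(n^{-q}))$, $a_0>0$ | Theorem 3.1 |
| $\sum m\varepsilon_m<\infty=\sum m^{2q+1}\varepsilon_m$ | no such expansion | Theorem 4.1 |
| $\sum m\varepsilon_m=\infty$ | $o(n^{-3/2})$ | Theorem 4.1 |
| increasing system, $\varepsilon_m\to0$ | $\exp(-(1+o(1))(\frac32\log n+\Lambda_n))$ | Theorem 5.1 |
| increasing system, $\varepsilon_m\sim am^{-2}$ | $n^{-1-\frac12\sqrt{1+\beta^2a}+o(1)}$ | Corollary 5.4 |
| increasing system, $\varepsilon_m\sim am^{-\alpha}$, $0<\alpha<2$ | $\exp(-(C+o(1))n^{(2-\alpha)/(2+\alpha)})$ | Corollary 5.4 |

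*Table 1. The constant $\beta$ depends only on the limiting system. The sequence $\Lambda_n$ is explicit in $\beta$ and the deficits.*

These regimes have known analogues for the special system $L_m=a_mz/(1-L_{m+1})$. Its solution is a continued fraction [7], whose coefficients are spectral moments of a Jacobi matrix. In that setting the first-moment condition is classical in scattering theory [12]. The inverse-square regime corresponds to the Bessel-like walks of Alexander [1], and slow monotone convergence was studied by Kreimer, Last and Simon [10] and by Lukic [11]. We borrow two ideas from this literature: the iteration that constructs Jost solutions, and summation up to a turning point. A general system comes with no spectral measure, so we use none of these results. Our truncated and frozen systems generalise approximations from [4, 9].

Section 2 fixes the setting. Section 3 proves the transfer theorem and Section 4 its converse. Section 5 treats slowly converging systems, Section 6 returns to λ-terms, and Section 7 lists what remains open.

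## 2. Preliminaries

We write $f\preceq g$ for coefficientwise domination of power series. Inequalities between vectors or matrices are entrywise. The letters $c,C$ denote positive constants that may change from line to line.

### 2.1. Forward recursive systems

**Definition 2.1.** Let $x,y$ be $d$-dimensional variables, let $z$ mark size, and let $u$ be a vector of marking variables. A *forward recursive system* and its *limiting system* have the form

$$L_m=K_m(L_m,L_{m+1},z,u)\quad(m\ge0),\qquad L=K(L,L,z,u),\tag{2.1}$$

where $K_m(x,y,z,u)$ and $K(x,y,z,u)$ are $d$-vectors of power series. We call $m$ the *level*. Throughout we assume the following.

- **(H1)** $0\preceq K_m\preceq K$ for all $m$.
- **(H2)** The limiting system is non-linear, irreducible, aperiodic and proper, as in [3, Definition 2.7]. Properness includes $K(0,0,0,u)=0$ and nilpotency of $K_x+K_y$ at that point. If $\rho$ is the radius of convergence of $L(z,1)$ and $\tau=L(\rho,1)$, then $K$ converges at $\theta\cdot(\tau,\tau,\rho,1)$ for some $\theta>1$. This last condition is automatic for polynomials.
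- **(H3)** Call an edge of the dependency graph *raising* if it comes from a $y$-variable. The numbers of raising edges on cycles have greatest common divisor $p=1$.

By properness, (2.1) has a unique formal solution vanishing at $z=0$. Each of its coefficients depends monotonically on finitely many of the $K_m$. In particular $L_m\preceq L$.

**Remark 2.2.** Conditions (H1) and (H2) are the setting of [3] without exponential convergence, and (H3) is only a normalisation. If $K$ does not depend on $y$, the levels are unrelated finite systems. If $p>1$, choose labels $\iota(j)\in\{0,\dots,p-1\}$ that increase by one modulo $p$ along raising edges and are preserved along the others. For each $0\le a<p$, the vectors $(L_{pk+a+\iota(j),\,j})_j$, $k\ge0$, satisfy a system with the same limit and with $p=1$. Our results apply to each of these independent systems.

### 2.2. Analytic tools

Put $\kappa=\sqrt{1-z/\rho(u)}$, where $\rho(u)$ is the dominant singularity of $L$. The Drmota–Lalley–Woods theorem ([5, Section 2.2.5], [8, Theorem VII.6]) states that $\rho(u)$ is analytic at $1$ and that $L$ is analytic in $(\kappa,u)$ at $(0,1)$. For small $h>0$, the function $L$ continues to the delta-domain

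$$\Omega=\{(z,u):|u-1|<h,\ |z/\rho(u)|<1+h,\ |\arg(z/\rho(u)-1)|>\pi/4\}.$$

At $u=1$ we have $L=\tau-b\kappa+O(\kappa^2)$ with $b>0$. If $A=K_x$ and $B=K_y$ are evaluated at $(\tau,\tau,\rho,1)$, then $A+B$ has Perron eigenvalue $1$ with right eigenvector $b$. Let $\phi>0$ be the left eigenvector with $\phi Bb=1$.

We also use the transfer theorem [8, Theorem VI.3]. A function that is analytic in a delta-domain and $o(|\kappa|^r)$ at $\rho$ has coefficients $o(\rho^{-n}n^{-1-r/2})$. The same holds with $O$ in place of $o$, and uniformly in parameters.

**Definition 2.3.** The constant $\beta>0$ and the *deficits* $\varepsilon_m\ge0$ are

$$\beta=2\rho\,\phi K_z(\tau,\tau,\rho,1),\qquad \varepsilon_m=\frac2\beta\,\phi\,(K-K_m)(\tau,\tau,\rho,1).\tag{2.2}$$

Exponential convergence in the sense of [3] implies that $\varepsilon_m$ decays exponentially.

Let $F_m(y,z,u)$ be the power series solution $x$ of $x=K_m(x,y,z,u)$, and define $F$ from $K$ likewise. Then $0\preceq F_m\preceq F$ and

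$$L_m=F_m(L_{m+1},z,u),\qquad L=F(L,z,u).\tag{2.3}$$

Since $B\ne0$, the spectral radius of $A$ is less than $1$. For small $t>0$, the vector $x^*=\tau+t(I-A)^{-1}\mathbf 1$ satisfies $K(x^*,\tau,\rho,1)<x^*$. This inequality survives a small dilation of $(\tau,\rho,1)$, so after decreasing $\theta$ the series $F$ converges at $\theta\cdot(\tau,\rho,1)$.

Set $R=F_y(\tau,\rho,1)=(I-A)^{-1}B$ and $\psi=\phi B=\phi(I-A)$. Then $Rb=b$, $\psi R=\psi$ and $\psi b=1$. The series $F$ depends only on those $y_i$ with $\psi_i>0$, and on these indices $R$ is primitive by (H3). Hence $1$ is a simple eigenvalue of $R$, all others are smaller in modulus, and $R^k\to b\psi$. Comparing coefficients of $\kappa^2$ in $\psi L=\psi F(L,z,1)$ gives

$$\psi F_{yy}(b,b)=2\rho\,\psi F_z=\beta\qquad\text{at }(\tau,\rho,1).\tag{2.4}$$

If $G\succeq0$ converges beyond $\tau$, then retaining one monomial for each non-zero entry of its Jacobian gives

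$$G(\tau)-G(\tau-\delta)\ge c\,G'(\tau)\delta\qquad(0\le\delta\le\tau).\tag{2.5}$$

**Lemma 2.4.**

(a) Let $0<\sigma<1$. On a polydisc with radii slightly larger than $(\tau,\rho,1)$, the series $F-F_m$ and each of its partial derivatives are $O(\varepsilon_m^{1-\sigma})$.

(b) The vector $v=(F-F_m)(\tau,\rho,1)$ satisfies $|v|\asymp\psi v\asymp\varepsilon_m$ and $\psi v=\frac\beta2\varepsilon_m+O(\varepsilon_m^{7/4})$.

*Proof.* Suppress $z=\rho$ and $u=1$, and put $v'=(K-K_m)(\tau,\tau)$. We have
$$v=v'+K_m(\tau,\tau)-K_m(\tau-v,\tau).$$
Thus $v'\le v\le v'+Av$, and $|v|\asymp\varepsilon_m$. Also $v\ge K(\tau,\tau)-K(\tau-v,\tau)\ge cAv$ by (2.5). Irreducibility gives $\psi(I+A+\dots+A^{d-1})>0$, so $\psi v\ge c|v|$.

For $0\preceq E\preceq F$ and $P=(\tau,\rho,1)$, Hölder's inequality gives $E(\theta^\sigma P)\le E(P)^{1-\sigma}F(\theta P)^\sigma$ in each coordinate. Cauchy's estimates now give (a). The same argument applied to $K-K_m$ yields $v=v'+Av+O(\varepsilon_m^{7/4})$. Multiplying by $\phi$ completes (b). ∎

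**Lemma 2.5.** Let $R(\kappa)=F_y(L,z,u)$. For small $h$ there is $\gamma>0$ such that, with $\chi=e^{-\gamma|\kappa|}$,
$$\|R(\kappa)^k\|\le C\chi^{4k}\qquad\text{on }\overline\Omega,\text{ for all }k\ge0.$$

*Proof.* Near $(\kappa,u)=(0,1)$ the matrix has a simple dominant eigenvalue $\lambda(\kappa)$. Differentiating $L=F(L,z,u)$ in $\kappa$ shows that $\lambda(0)=1$ for every $u$. Hence $\lambda=1-\beta(u)\kappa+O(\kappa^2)$, and $\beta(1)=\beta$ by (2.4). Since $|\arg\kappa|\le3\pi/8$, the bound holds for small $\kappa$.

If $|z|\le\rho$, $z\ne\rho$ and $u=1$, aperiodicity gives $|L|<\tau$ entrywise. Then $|R(\kappa)|\le F_y(\tau-tb,\rho,1)$ entrywise for some small $t>0$. The right-hand side has spectral radius $1-\beta t+O(t^2)<1$. Compactness finishes the proof. ∎

## 3. Coefficient transfer under a moment condition

Call a component $L_{m,j}$ *deep* if the $j$th entry of $F_m\circ\dots\circ F_{k-1}(y,z,1)$ depends on $y$ for every $k>m$. A component that is not deep converges beyond $\rho$. If $\varepsilon_m\to0$, all components of sufficiently high level are deep. The *truncated* solution $L_m^{[N]}$ is obtained by replacing $K_k$ with $K$ for all $k\ge N$.

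**Theorem 3.1.** Let $r\ge1$ be an integer and suppose that $\sum m^r\varepsilon_m<\infty$.

(a) At $u=1$, all $L_m$ are analytic in a common delta-domain, where $L_m=\sum_{i\le r}c_{m,i}\kappa^i+o(|\kappa|^r)$. Consequently
$$[z^n]L_m=[z^n]\sum_{i\le r}c_{m,i}\kappa^i+o(\rho^{-n}n^{-1-r/2}).\tag{3.1}$$
The entries of $-c_{m,1}$ belonging to deep components are positive. The corresponding coefficients of $L_m^{[N]}$ tend to $c_{m,i}$ as $N\to\infty$.

(b) Suppose that $\sum m^r\varepsilon_m^{1-\sigma}<\infty$ for some $0<\sigma<1$. Then the expansions hold uniformly for complex $u$ near $1$, with $c_{m,i}(u)$ analytic. The truncation error is $O(\sum_{l\ge N}l^r\varepsilon_l^{1-\sigma})$.

(c) If $\varepsilon_m$ decays exponentially, each $L_m$ is analytic in $(\kappa,u)$ at $(0,1)$, so its Puiseux series converges.

*Proof.* In case (a), fix $u=1$ and put $w_k=\varepsilon_k+k^{-r-2}$ and $\sigma=1/(2r+4)$. In case (b), put $w_k=\varepsilon_k^{1-\sigma}$. In both cases $\varepsilon_k^{1-\sigma}\le k^{1/2}w_k$ for $k\ge1$, and $\sum k^rw_k<\infty$. Shrink $\Omega$ so that $(L,z,u)$ stays well inside the polydisc of Lemma 2.4.

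The differences $\delta_m=L-L_m$ satisfy
$$\delta_m=R(\kappa)\delta_{m+1}+Q(\delta_{m+1})+H_m(\delta_{m+1}),\tag{3.2}$$
where $Q(\delta)=F(L)-F(L-\delta)-R(\kappa)\delta$ vanishes to second order at $\delta=0$, and $H_m(\delta)=(F-F_m)(L-\delta)$. Put $g_k=1+k|\kappa|$. By Lemma 2.4, together with the mean value theorem in case (a),
$$|H_k(0)|\le Cg_kw_k,\qquad\text{and each partial derivative of $H_k$ is }O(k^{1/2}w_k).\tag{3.3}$$

Define
$$T_m^i=\sum_{l\ge m}l^iw_l\chi^{l-m},\qquad t_m=\sum_{l\ge m}w_l,\qquad \eta_m=\sum_{l\ge m}lw_l.$$
For $k\ge m\ge1$ and $0\le j\le\min(i,i')$ we have
$$\chi^{k-m}T_k^i\le T_m^i,\qquad \chi^{k-m}g_k^a\le C_ag_m^a,\qquad T_m^iT_m^{i'}\le T_m^jT_m^{i+i'-j}.\tag{3.4}$$
The last inequality is the log-convexity of moments.

*First part: continuation.* Consider the map
$$(\delta_m)_{m\ge M}\longmapsto\Big(\sum_{k\ge m}R(\kappa)^{k-m}(Q+H_k)(\delta_{k+1})\Big)_{m\ge M}$$
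on the ball $|\delta_m|\le C_0g_mT_m^0$, with the corresponding weighted supremum norm. By Lemma 2.5, (3.3) and (3.4), we can fix $C_0$, independently of $M$, so that the image of $0$ lies in the ball of half this radius.

On the ball, $|\delta_m|\le C\eta_m\to0$, and $Q+H_k$ has Lipschitz constant at most $\ell_k=C(g_kt_k+k^{1/2}w_k)$. Since $\sum_{k\ge m}t_k\le\eta_m$ and $kt_k\le\eta_k$,
$$\sum_{k=m}^{m+j-1}\ell_k\le C\eta_m(1+j|\kappa|),\qquad \sum_{k\ge m}\chi^{k-m}\ell_k\le C\eta_m.\tag{3.5}$$
By (3.4) and (3.5), the map has Lipschitz constant $O(\eta_M)$. It is therefore a contraction of the ball for large $M$.

The iterates of $0$ converge uniformly, so the fixed point is analytic in $\Omega$ and continuous on $\overline\Omega$. It solves (3.2) and vanishes at $z=0$. By uniqueness of the formal solution, it continues $L-L_m$ for $m\ge M$.

*Second part: derivatives.* Let $D_k=\partial_yF_k(L_{k+1},z,u)$, so that $\|D_k-R(\kappa)\|\le\ell_k$. In the uniformly equivalent norm $\sup_j\chi^{-4j}|R(\kappa)^jv|$, the matrix $D_k$ has norm at most $\chi^4e^{C\ell_k}$. After increasing $M$, (3.5) gives
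$$\|D_m\cdots D_{k-1}\|\le C\chi^{3(k-m)}\qquad(M\le m\le k).\tag{3.6}$$
We claim that the derivatives in $\kappa$ satisfy
$$|\delta_m^{(i)}|\le C_i\,g_m^{a_i}\,T_m^i\qquad(i\ge0,\ m\ge M)\tag{3.7}$$
for some constants $C_i,a_i$. The proof of this claim uses only $\sum kw_k<\infty$.

The case $i=0$ is the first part. Differentiating (3.2) $i$ times gives $\delta_m^{(i)}=D_m\delta_{m+1}^{(i)}+S_m$. One term of $S_m$ contains no derivative of $\delta_{m+1}$ and is $O(|\delta_{m+1}|+m^{1/2}w_m)$. Every other term is bounded by a constant times a product of factors $|\delta_{m+1}^{(i_\nu)}|$, with $1\le i_\nu<i$ and $\sum i_\nu\le i$. Induction, (3.4) with $j=1$, and $T_m^1\le\eta_1$ therefore give
$$|S_m|\le Cg_m^a(T_{m+1}^{i-1}+mw_m).$$
At each point of $\Omega$, Cauchy's estimates bound $\delta_k^{(i)}$ independently of $k$. By (3.6), it follows that
$$\delta_m^{(i)}=\sum_{k\ge m}D_m\cdots D_{k-1}S_k.$$
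Since $\sum_{k\ge m}\chi^{k-m}T_{k+1}^{i-1}\le CT_m^i$, this proves (3.7).

*Third part: expansions.* The part $k\ge k_0$ of the last series is $O(g_m^a\sum_{l\ge k_0}l^iw_l)$. For $i\le r$ the series thus converges uniformly, and by induction $\delta_m^{(i)}$ extends continuously to $\kappa=0$. Taylor's formula gives the expansion for $m\ge M$. In case (b) it is uniform in $u$, and its coefficients are analytic as uniform limits. The transfer theorem gives (3.1).

For $m<M$ we compose with $F_m\circ\dots\circ F_{M-1}$, which converges beyond $(\tau,\rho,1)$, and shrink $\Omega$ once more. At $u=1$, (3.7) gives $L_k(\rho)\to\tau$ and $c_{k,1}\to-b$. The chain rule then proves positivity for deep components.

The truncated system obeys the same bounds. For $M\le m<N$ we have
$$L_m^{[N]}-L_m=\bar D_m\cdots\bar D_{N-1}\delta_N,$$
where $\bar D_k$ is the average of $\partial_yF_k$ along the segment between the two solutions. These matrices satisfy (3.6), and their first $r$ derivatives at $\kappa=0$ are uniformly bounded. So the $a$th derivative of their product is $O(N^a)$ for $a\le r$. With (3.7), the $i$th coefficient of the difference is $O(\sum_{l\ge N}l^iw_l)$. Composition extends this to $m<M$.

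For (c), choose $\vartheta<1$ with $\varepsilon_k^{1/2}=O(\vartheta^k)$. On a full neighbourhood of $(\kappa,u)=(0,1)$ we have $\|R(\kappa)^k\|\le C\vartheta^{-k/4}$. For large $M$, the map of the first part is then a contraction of the ball $|\delta_m|\le\vartheta^{m/2}$. Its analytic fixed point extends the one obtained in (b) with $\sigma=1/2$. ∎

Gaussian laws need nothing beyond the first moment.

**Corollary 3.2.** Suppose that $\sum m\varepsilon_m<\infty$, and let $X_n$ be the random vector marked by $u$ in a deep component $L_{m,j}$. Then $(X_n-n\mu)/\sqrt n$ converges in law to $\mathcal N(0,\Sigma)$. Here $\mu$ and $\Sigma$ are the gradient and Hessian of $-\log\rho(e^t)$ at $t=0$, as for the limiting system.

*Proof.* Theorem 3.1(b) applies to every truncated system. Substituting $u=e^{it/\sqrt n}$ in (3.1) proves the assertion for $L_{m,j}^{[N]}$. Since $L_m\preceq L_m^{[N]}$, the two laws differ in total variation by at most $1-[z^n]L_{m,j}/[z^n]L_{m,j}^{[N]}$, evaluated at $u=1$. By Theorem 3.1(a), this tends to zero when $n\to\infty$ and then $N\to\infty$. ∎

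## 4. Necessity of the moment conditions

From now on $u=1$. Consider the expansion
$$\rho^n[z^n]L_m=n^{-3/2}\big(a_{m,0}+a_{m,1}n^{-1}+\dots+a_{m,q}n^{-q}+o(n^{-q})\big).\tag{4.1}$$

**Theorem 4.1.**

(a) If $\sum m\varepsilon_m=\infty$, then $[z^n]L_m=o(\rho^{-n}n^{-3/2})$ for every $m$.

(b) If $\sum m\varepsilon_m<\infty$ but $\sum m^{2q+1}\varepsilon_m=\infty$, then for every sufficiently large $m$ the vector $L_m$ has no expansion (4.1).

*Proof of (a).* Suppose that the conclusion fails for some $m$. For $N>m$ write
$$L_k^{[N]}=\tau-\delta_k-b_k\kappa+O(\kappa^2),\qquad x_k=\psi\delta_k,\qquad p_k=\psi b_k.$$
Then $b_N=b$ and
$$b_k\le F_y(\tau-\delta_{k+1},\rho)\,b_{k+1}\le Rb_{k+1}.$$
Thus $p_k\le p_{k+1}\le1$. Since $L_m\preceq L_m^{[N]}$, we have $|b_m|\ge c$ independently of $N$. As $R^j\le Cb\psi$ for $j\ge1$, it follows that $p_k\ge c$ for all $k>m$.

Fix $\ell$ with $R^\ell\ge\frac12b\psi$, and let $k'=k+1+\ell\le N$. By (2.5), $\delta_k\ge cR\delta_{k+1}$ for all $k$, so $\delta_{k+1}\ge cx_{k'}b$. By (2.4) and monotonicity, $\psi(R-F_y(\tau-tb,\rho))b\ge ct$ whenever $0\le tb\le\tau$. Therefore
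$$p_k\le\psi F_y(\tau-\delta_{k+1},\rho)R^\ell b_{k'}\le p_{k'}(1-cx_{k'}).$$
Summing over $k$ gives $\sum_{m+\ell<k\le N}x_k\le C$, with $C$ independent of $N$.

Let $N\to\infty$. By dominated convergence, the numbers $x_k=\psi(\tau-L_k(\rho))$ of the original system are summable. Lemma 2.4(b) gives $x_k\ge c\varepsilon_k$, so $\varepsilon_k\to0$.

Recall that $F$ and $F_k$ involve only the coordinates on which $\psi$ is positive. Hence (3.2) at $\kappa=0$ and Lemma 2.4 give, for large $k$,
$$x_k\ge x_{k+1}-Cx_{k+1}^2+c\varepsilon_k-C\varepsilon_k^{3/4}x_{k+1}\ge(1-C'x_{k+1})x_{k+1}+c'\varepsilon_k.$$
The product $\prod(1-C'x_k)$ converges, so $x_k\ge c\sum_{l\ge k}\varepsilon_l$ for large $k$. Summing once more yields $\sum l\varepsilon_l<\infty$, a contradiction.

*Proof of (b).* Let $r$ be the least integer with $\sum m^r\varepsilon_m=\infty$, so that $2\le r\le2q+1$. Take $w_k=\varepsilon_k+k^{-r-2}$. The estimates (3.3) and (3.7) still hold, and $\delta_m$ has $r-1$ continuous derivatives up to $\kappa=0$.

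Let $m$ be large and $0<\kappa\le1/m$. Let $\psi(\kappa)$ be an analytic left eigenvector of $R(\kappa)$ for $\lambda=\lambda(\kappa)$, with $\psi(0)=\psi$. We have $e^{-2\beta\kappa}\le\lambda\le\chi^4$. Iterating (3.2) gives
$$x(\kappa):=\psi(\kappa)\delta_m=\sum_{j\ge0}\lambda^j(h_{m+j}+U_{m+j}),$$
where
$$h_k=\psi(\kappa)H_k(0),\qquad U_k=\psi(\kappa)\big(Q(\delta_{k+1})+H_k(\delta_{k+1})-H_k(0)\big).$$

For $i\ge1$ we have $(\lambda^j)^{(i)}=(-\beta j)^i\lambda^j+O((j+1)^{i-1}\chi^{3j})$. With $k=m+j$, Lemma 2.4(b) and (3.3) give
$$(-1)^r(\lambda^jh_k)^{(r)}\ge cj^r\lambda^j\varepsilon_k-Ck^{r-1/2}w_k\chi^j.$$
Each term of $U_k^{(i)}$ is bounded either by a product of at least two factors $|\delta_{k+1}^{(i_\nu)}|$, or by $k^{1/2}w_k$ times a product of at least one. Here $i_\nu\ge0$ and $\sum i_\nu\le i$. By (3.7) and (3.4) with $j=0$,
$$|U_k^{(i)}|\le Cg_k^a(t_k+k^{1/2}w_k)T_{k+1}^i.$$
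Use $k^{r-i}T_{k+1}^i\le T_{k+1}^r$ and $g_m\le2$, and sum over $j$. With constants independent of $m$, we obtain
$$(-1)^rx^{(r)}(\kappa)\ge c\sum_{j\ge0}j^r\varepsilon_{m+j}e^{-2\beta\kappa j}-C(m^{-1/2}+\eta_m)\,T_m^r.\tag{4.2}$$

Let $\Psi(\kappa)=\sum_jj^r\varepsilon_{m+j}/(1+\kappa j)$, which tends to infinity as $\kappa\downarrow0$. For fixed $a>0$,
$$\int_0^1(1-v)^{r-1}e^{-a\kappa jv}\,dv\asymp(1+\kappa j)^{-1}.$$
Inserting (4.2) in the integral form of Taylor's remainder gives
$$\frac{(-1)^r}{\kappa^r}\Big(x(\kappa)-\sum_{i<r}\frac{x^{(i)}(0)}{i!}\kappa^i\Big)\ge c\Psi(\kappa)-C(m^{-1/2}+\eta_m)\big(\Psi(\kappa)+O_m(1)\big).$$
For large $m$, the right-hand side tends to infinity as $\kappa\downarrow0$.

Suppose that (4.1) held. After subtracting a linear combination of $\kappa,\kappa^3,\dots,\kappa^{2q+1}$, the series $L_m$ would have coefficients $o(\rho^{-n}n^{-q-3/2})$. By termwise Taylor expansion, such a series equals a polynomial in $\kappa^2$ plus $o(\kappa^{2q+1})$ as $\kappa\downarrow0$. The left-hand side above would then be bounded, a contradiction. ∎

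Theorems 3.1 and 4.1 combine into the exact criterion.

**Corollary 4.2.** All $L_m$ admit expansions (4.1), with $a_{m,0}\ne0$ for some $m$, if and only if $\sum m^{2q+1}\varepsilon_m<\infty$. They admit complete expansions of this kind if and only if $\varepsilon_m$ decays faster than every power of $m$.

**Example 4.3.** The polynomial system $L_m=zL_{m+1}+zL_m^2+z(1-e^{-\sqrt m})$ does not converge exponentially, yet it has complete non-trivial expansions. So exponential convergence is not essential for the transfer.

## 5. Slowly converging systems

In this section the system is *increasing*, meaning that $K_m\preceq K_{m+1}$, and $\varepsilon_m\to0$. We assume $\varepsilon_0>0$, since otherwise $L_m=L$.

For a finitely supported sequence $W\ge0$, define $\xi_k=0$ beyond its support and
$$\xi_k=\frac{\beta^2}4W_k+\frac{\xi_{k+1}}{1+\xi_{k+1}},\qquad \Xi[W]=2\sum_{k\ge0}\xi_k.\tag{5.1}$$
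The functional $\Xi$ is increasing and concave, and $\Xi[0]=0$. Put
$$f(s)=\Xi\big[((\varepsilon_k-s)_+)_k\big],\qquad \Lambda_n=\inf_{s>0}\big(ns+f(s)\big).$$
Since $f(s)$ is finite for every $s>0$, we have $\Lambda_n=o(n)$.

**Theorem 5.1.** For every deep component of an increasing system with $\varepsilon_m\to0$,
$$-\log\big(\rho^n[z^n]L_{m,j}\big)\sim\tfrac32\log n+\Lambda_n.$$

We need one further property of $\Xi$. If $W$ is bounded and non-increasing, comparison with a constant sequence gives $\xi_{\lfloor k/2\rfloor}\ge c\min(\sqrt{W_k},kW_k)$. Hence
$$\Xi[W]\ge c\sum_k\min(\sqrt{W_k},kW_k).\tag{5.2}$$

### 5.1. Frozen systems

For $0<s<\varepsilon_0$ let $N(s)=\min\{k:\varepsilon_k\le s\}$. Let $K^s$ be the convex combination of $K_{N(s)-1}$ and $K_{N(s)}$ with deficit $s$, and let $F^s$ be its reduced form as in (2.3). The *frozen system* uses $K^s$ at all levels $k\ge N(s)$ and is otherwise unchanged.

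Its solution $L_k^s$ increases with $k$, and it increases coefficientwise to $L_k$ as $s\downarrow0$. For $k\ge N(s)$ it equals the solution $L^s$ of $L^s=F^s(L^s,z)$.

**Lemma 5.2.** As $s\to0$, the radius of convergence of $L^s$ is $\rho_s=\rho e^{s+o(s)}$. Uniformly in delta-domains of a fixed shape,
$$L^s(z)=\tau_s-b_s\sqrt{1-z/\rho_s}+O(|1-z/\rho_s|),$$
where $\tau_s=\tau+O(s^{3/4})$ and $b_s\to b$. In particular, uniformly for small $s$, the entries of $\rho_s^n[z^n]L^s$ are $\asymp n^{-3/2}$ for $n\ge n_0$, and those of $\rho_s^n[z^n]F_y^s(L^s,z)$ are $O(n^{-3/2})$.

*Proof.* Lemma 2.4 applies to $F^s$ with deficit $s$. Write $y=\tau-Xb+y'$ with $\psi y'=0$. Since $I-R$ is invertible on $\ker\psi$, the projection of $y=F^s(y,z)$ on $\ker\psi$ determines $y'$ analytically in $(X,z)$. Since $\psi F_z>0$, the remaining scalar equation has a solution $z=Z_s(X)$ on a fixed disc. Write $Z_0$ for the function obtained from $F$. By (2.4) and Lemma 2.4,
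$$Z_0(X)=\rho(1-X^2+O(X^3)),\qquad Z_s-Z_0=O(s^{3/4}),\qquad Z_s(0)=\rho(1+s+o(s)).$$
So $Z_s$ has a non-degenerate real critical point $X=O(s^{3/4})$, with critical value $\rho(1+s+o(s))$. Inverting $Z_s$ gives the uniform square-root expansion.

On the part of $\overline\Omega$ outside a fixed small disc around $\rho$, the matrix $I-R(\kappa)$ is invertible by Lemma 2.5. There the equation has a unique solution close to $L$. This solution vanishes at $0$, so it is $L^s$, and by uniqueness it continues the local branch. The transfer theorem gives the last assertions. ∎

The matrix $R_s=F_y^s(\tau_s,\rho_s)$ tends to $R$ and satisfies $R_sb_s=b_s$. Let $\psi_s$ be its left eigenvector for the eigenvalue $1$, with $\psi_sb_s=1$.

Fix a sufficiently large $m$. For $m\le k<N\le N(s)$ set
$$D_k(z)=\partial_yF_k(L_{k+1}^s(z),z),\qquad P_N=D_m\cdots D_{N-1}.$$
For $N\le m$, let $P_N$ be the identity.

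**Lemma 5.3.** For every $\eta>0$ there is $C$ such that the following hold for all small $0<s\le s'$ and all small $t\ge0$.

(i) $P_{N(s')}(\rho_s)\,b\le C\exp\big(-(1-\eta)f((1+\eta)s')\big)\,b$.

(ii) $P_{N(s)}(\rho_se^{-t})\,b\ge C^{-1}\exp(-(1+\eta)\Xi[W])\,b$, where $W_k=((1+\eta)\varepsilon_k-s+t)\mathbf 1_{k<N(s)}$.

(iii) At $z=\rho_s$, we have $\|D_m\cdots D_{k-1}\|\,\|D_{k+1}\cdots D_{N-1}\|\le C\|P_N\|$ for $m\le k<N\le N(s)$.

*Proof.* Put $z=\rho_se^{-t}$, $\delta_k=\tau_s-L_k^s(z)\ge0$ and $X_k=\psi_s\delta_k$. Below, $o(\cdot)$ refers to $k\to\infty$ and $s,t\to0$ with $k<N(s)$. The sequence $\delta_k$ is non-increasing, and $\delta_{N(s)}=O(\sqrt t)$. Since $L_k^s\succeq L^{\varepsilon_k}$, Lemma 5.2 gives $\delta_k=o(1)$.

Taylor's formula and Lemma 2.4(a) give
$$\delta_k=R_s\delta_{k+1}-\tfrac12F_{yy}(\delta_{k+1},\delta_{k+1})+t\rho F_z+(F^s-F_k)(\tau,\rho)+o(|\delta_{k+1}|^2+t+\varepsilon_k),$$
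where the derivatives of $F$ are taken at $(\tau,\rho)$. In particular $\delta_k-R_s\delta_{k+1}=O(|\delta_{k+1}|^2+t+\varepsilon_k)$, and this also holds for $k\ge N(s)$. The bound is non-increasing in $k$, so the spectral gap of $R_s$ yields
$$\delta_k-X_kb_s=O(|\delta_k|^2+t+\varepsilon_k).$$
Multiplying the expansion by $\psi_s$ and using (2.4) and Lemma 2.4(b), we find
$$X_k=X_{k+1}+\tfrac\beta2(\varepsilon_k-s+t-X_{k+1}^2)+o(X_{k+1}^2+t+\varepsilon_k).\tag{5.3}$$

For $N\le N(s)$ let $v_N=b_s$, $v_k=D_kv_{k+1}$ and $\omega_k=\psi_sv_k$. Since $D_k=R_s+o(1)$, the spectral gap gives $v_k/\omega_k=b+o(1)$. As $m$ is large, $v_k\asymp\omega_kb$ entrywise and $\omega_k\asymp\omega_{k+1}$ for all $k\ge m$. This proves (iii). Expanding $D_k$ to first order gives
$$\log(\omega_k/\omega_{k+1})=-(\beta+o(1))X_{k+1}+O(t+\varepsilon_k^{3/4}).\tag{5.4}$$

For (i), take $t=0$, $N=N((1+\eta)s')$ and $W_k=(\varepsilon_k-s')\mathbf 1_{k<N}$. Then $\Xi[W]\ge f((1+\eta)s')$. Also $P_{N(s')}b_s\le P_Nb_s$, because $D_k\le R_s$. For (ii), take $N=N(s)$ and the stated $W$. In both cases $W$ is non-increasing, and $t+\varepsilon_k=O(W_k)$ for $k<N$.

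Fix $\eta'>0$ much smaller than $\eta$, and choose $k_0$ correspondingly large. The levels below $k_0$ contribute $O(1)$ to both $\log\omega_m$ and $\Xi[W]$. Put $\zeta_k=\beta X_k/2$ and consider $k_0\le k<N$.

In case (i), (5.3) gives
$$\zeta_k\ge\zeta_{k+1}-(1+\eta')\zeta_{k+1}^2+(1-\eta')\tfrac{\beta^2}4W_k.$$
So $(1+2\eta')\zeta_k$ is a supersolution of (5.1), and it is at least $\xi_k$.

In case (ii), $(1-\eta')\zeta_k$ is likewise a subsolution. The map $x\mapsto x/(1+x)$ is subadditive, so
$$(1-\eta')\zeta_k\le\xi_k+\frac{\zeta_N}{1+(N-k)\zeta_N}.$$
The additional terms sum to at most $O(1)+\log(1+CN\sqrt t)$. This is at most $\eta'\Xi[W]+O(1)$ by (5.2), since $W_k\ge t$ for $k<N$.

It remains to sum the errors in (5.4), which are $O(W_k^{3/4})$. If $W_k\le k^{-3/2}$, then $W_k^{3/4}\le k^{-9/8}$. Otherwise
$$W_k^{3/4}\le(W_k^{1/4}+k^{-5/8})\min(\sqrt{W_k},kW_k).$$
By (5.2), the errors total at most $\eta'\Xi[W]+O(1)$. Summing (5.4) proves (i) and (ii). ∎

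### 5.2. Proof of Theorem 5.1

It suffices to treat large $m$. Indeed, if $m<m'$ then $L_m\preceq L_{m'}$. If moreover $m'$ is large and $L_{m,j}$ is deep, then $L_{m,j}\succeq cz^aL_{m',i}$ for some $a$ and $i$. Put $\Theta=\Lambda_n+2\log n$, so that $\Theta=o(n)$.

*Lower bound on the coefficients.* Fix a small $\mu>0$ and put $n_1=(1-\mu)n$. Let $s$ minimise $n_1s+f(s)$ over $s\ge1/n$. The minimum is at most $\Lambda_n+1$, so $s\to0$. Put $N=N(s)$.

The function $g(t)=\Xi[(\varepsilon_k-s+t)\mathbf 1_{k<N}]$ is concave and equals $f(s-t)$ for small $t\le0$. By minimality, its left derivative at $0$ is at most $n_1$. Hence
$$g(t)\le f(s)+n_1t\quad(t\ge0),\qquad f((1+\eta)s)\ge f(s)-\eta n_1s.$$
For the sequence $W$ of Lemma 5.3(ii), concavity gives $\Xi[W]\le(1+\eta)g(t+\eta s)$.

Take $t=\mu\Theta/n$ and $p_a=\rho_s^a[z^a](P_N(z)b)_j$. Since $\eta$ is arbitrary, Lemma 5.3 yields
$$\sum_ap_a\le e^{-f(s)+o(\Theta)},\qquad \sum_ap_ae^{-at}\ge e^{-f(s)-n_1t-o(\Theta)}.$$
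The indices $a>n-n_0$ contribute at most $e^{-f(s)-nt+o(\Theta)}$ to the second sum. This is negligible because $(n-n_1)t=\mu^2\Theta$. Therefore
$$\sum_{a\le n-n_0}p_a\ge e^{-f(s)-\mu\Theta-o(\Theta)}.$$

The chain rule gives $z\partial_zL_m^s\succeq P_N\,z\partial_zL^s$. By Lemma 5.2 and $L_m\succeq L_m^s$,
$$n\rho_s^n[z^n]L_{m,j}\ge cn^{-1/2}\sum_{a\le n-n_0}p_a.$$
Consequently
$$-\log(\rho^n[z^n]L_{m,j})\le\tfrac32\log n+ns+f(s)+O(\mu\Theta)\le\tfrac32\log n+\Lambda_n+O(\mu\Theta).$$
Now let $\mu\to0$.

*Upper bound on the coefficients.* Choose $s_0\in(0,1/n)$ with $[z^n]L_m\le2[z^n]L_m^{s_0}$. Put $s_i=s_0+i/n$ and $J=\lceil2\Theta\rceil$. Since $\rho^n[z^n]L_m^{s_J}=O(e^{-\Theta})$, it remains to bound the $J$ successive differences.

Let $s=s_i$, $s'=s_{i+1}$ and $N=N(s')$. The two frozen systems agree below level $N$, so
$$L_m^s-L_m^{s'}\preceq P_N\Delta,\qquad \Delta=L^s-L^{s'}.$$
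Fix a small $\eta>0$ and put $\Pi=\|P_N(\rho_s)\|$. By Lemmas 5.2 and 5.3(i),
$$(\rho/\rho_s)^n\,\Pi\le Ce^{-(1-\eta)(ns+f((1+\eta)s'))}\le Ce^{-(1-2\eta)\Lambda_n}.\tag{5.5}$$
If $\Lambda_n\ge\log^2n$, polynomial factors are irrelevant, and the trivial bound $\rho_s^n[z^n]P_N\Delta=O(\Pi)$ suffices.

Suppose that $\Lambda_n<\log^2n$. Then $J=O(\log^2n)$, and Lemma 5.2 gives $\Delta(\rho_s)=O(\sqrt{s'})=O(n^{-1/2}\log n)$.

If $N>n^{1/2+\eta}$, use $P_N\Delta\preceq F_y(L,z)^{N-m}L$ and evaluate at $z=\rho(1-1/n)$. Lemma 2.5 gives $\rho^n[z^n]P_N\Delta=O(e^{-cn^\eta})$, which is negligible.

If $N\le n^{1/2+\eta}$, put $Y=n^{1-3\eta}$. We have $D_k\preceq F_y^s(L^s,z)$ and $\Delta\preceq L^s$. So in every factor of $P_N\Delta$, the coefficient of $z^a$ is $O(\rho_s^{-a}a^{-3/2})$. Expand $\rho_s^n[z^n]P_N\Delta$ according to the degrees taken from the factors. By Lemma 5.3(iii), the terms in which some degree is at least $Y$ total at most
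$$C\,\Pi\,Y^{-3/2}\big(1+N|\Delta(\rho_s)|\big)\le C\,\Pi\,n^{-3/2+6\eta}.$$
For the other terms, truncate each factor below degree $Y$ and evaluate at $\rho_se^{1/Y}$. Each truncated $D_k$ is then at most $R_s+O(Y^{-1/2})$. These terms total at most
$$C\exp(CNY^{-1/2}-n/Y)=O\big(e^{-n^{3\eta}/2}\big),$$
which is again negligible. With (5.5) we obtain
$$\rho^n[z^n]L_m=O\big(n^{-3/2+7\eta}e^{-(1-2\eta)\Lambda_n}\big).$$
Letting $\eta\to0$ finishes the proof. ∎

### 5.3. Power laws

**Corollary 5.4.** Let $L_{m,j}$ be a deep component of an increasing system.

(a) If $k^2\varepsilon_k\to a\in[0,\infty)$, then
$$[z^n]L_{m,j}=\rho^{-n}\,n^{-1-\frac12\sqrt{1+\beta^2a}+o(1)}.$$

(b) If $\varepsilon_k\sim ak^{-\alpha}$ with $a>0$ and $0<\alpha<2$, then
$$-\log\big(\rho^n[z^n]L_{m,j}\big)\sim\frac{2+\alpha}{2-\alpha}\left(\frac{\sqrt\pi\,\beta a^{1/\alpha}\,\Gamma(\frac1\alpha+\frac12)}{2\,\Gamma(\frac1\alpha)}\right)^{\frac{2\alpha}{2+\alpha}}n^{\frac{2-\alpha}{2+\alpha}}.$$

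*Proof.* (a) Let $\nu_*\ge0$ solve $\nu_*(1+\nu_*)=\beta^2a/4$. The sequence $\nu/k$ satisfies the recursion (5.1) with
$$\frac{\beta^2}4W_k=\frac{\nu(1+\nu)}{k(k+1+\nu)}.$$
For $\nu>\nu_*$ it is thus a supersolution for large $k$. Since $N(1/n)=O(\sqrt n)$, we get $f(1/n)\le\nu\log n+O(1)$.

For $0<\nu<\nu_*$ and $s\le n^{-1}\log^2n$, it is a subsolution on $k_0\le k\le N_1=\lfloor\sqrt n/\log^2n\rfloor$. The map $x\mapsto x/(1+x)$ is 1-Lipschitz, so $\xi_k\ge\nu/k-\nu/N_1$ there, and $f(s)\ge(\nu-o(1))\log n$. Larger $s$ have $ns\ge\log^2n$. Hence $\Lambda_n=(\nu_*+o(1))\log n$.

(b) For small constant $W$, the recursion has a fixed point asymptotic to $\frac\beta2\sqrt W$. Starting from $0$, it reaches this point up to a factor $1+o(1)$ in $j$ steps whenever $j\sqrt W\to\infty$.

Now let $W_k=(\varepsilon_k-s)_+$. Monotonicity gives $\xi_k\le(\frac\beta2+o(1))\sqrt{W_k}$. For $k\le(1-\eta)N(s)$ and $j=\lceil k^{(2+\alpha)/4}\rceil$, it also gives $\xi_k\ge(\frac\beta2-o(1))\sqrt{W_{k+j}}$. Therefore, as $s\to0$,
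$$f(s)\sim\beta\sum_k\sqrt{(\varepsilon_k-s)_+}\sim\beta a^{1/\alpha}s^{\frac12-\frac1\alpha}\int_0^1\sqrt{x^{-\alpha}-1}\,dx.$$
The integral equals $\sqrt\pi\,\Gamma(\frac1\alpha-\frac12)/(2\Gamma(\frac1\alpha))$. Minimising $ns+f(s)$ gives the claim. ∎

## 6. Lambda terms with restricted indices

Let $h$ be a non-decreasing, unbounded integer function with $0\le h(m)\le m$. Call a λ-term *$h$-bounded* if every index lying under exactly $m$ abstractions is smaller than $h(m)$. Such terms are closed, and $h(m)=m$ gives all closed terms. In the natural size notion of [3], they are counted by $L_0$, where
$$L_m=zL_{m+1}+zL_m^2+z\,\frac{1-z^{h(m)}}{1-z}.$$
The limiting system counts all λ-terms, and $\rho\approx0.2956$ is the real root of $z^3+z^2+3z-1$. The system is increasing and $L_0$ is deep. Here $\beta=2b$, and (2.2) gives $\frac{\beta^2}4\varepsilon_m=\rho^{h(m)}/(1-\rho)$.

**Proposition 6.1.** The proportion of $h$-bounded terms among all terms of size $n$ converges. Its limit is positive if and only if $\sum m\rho^{h(m)}<\infty$. In that case the numbers of variables, redexes, successors and abstractions have the same joint Gaussian limit law as in unrestricted terms.

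If $h(m)=c\log_{1/\rho}m+O(1)$, the proportion

- tends to a positive constant for $c>2$;
- is $n^{-\Theta(1)}$ for $c=2$;
- is $\exp(-\Theta(n^{(2-c)/(2+c)}))$ for $0<c<2$.

*Proof.* The first two assertions follow from Theorems 3.1 and 4.1. For the Gaussian law, take the marked system of [3, Section 6.2] and restrict the indices at level $m$ to those below $h(m)$. Its deficits are $\asymp\rho^{h(m)}$, so Corollary 3.2 applies.

For the last assertion, $\varepsilon_m\asymp m^{-c}$. Since $\Lambda_n$ is monotone in the deficits, Theorem 5.1 and the evaluations of $\Lambda_n$ in Corollary 5.4 give the stated orders. ∎

## 7. Conclusions

In the setting of [3], each order of coefficient transfer is equivalent to one moment condition on the deficits. For increasing systems, Theorem 5.1 describes all slower rates as well.

Three questions remain open. For a system that is not increasing and has $\sum m\varepsilon_m=\infty$, we prove only the bound $o(\rho^{-n}n^{-3/2})$, and we do not have a general formula. Theorem 5.1 is an estimate on the logarithmic scale, and an asymptotic equivalent should require more regular deficits. Finally, exponential convergence makes the Puiseux series converge, and we do not know whether it is necessary for that stronger property.
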